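\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dm}{\mathrm{d}^{\times}\!}
\DeclareMathOperator{\darg}{darg}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Regulators of Siegel units via theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F27, 11F67, 11G16, 19F27}

\begin{document}

\begin{abstract}
We give a short proof of Brunault's formula for the regulator of two Siegel units, by evaluating one triple integral of theta series in two ways.
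\end{abstract}

\maketitle

In \cite{brunault}, F.~Brunault expressed the regulator of two arbitrary Siegel units as an $L$-value, extending a formula of Mellit and Brunault whose proof was published by W.~Zudilin \cite{zudilin}. The purpose of this note is to give a simpler proof, which starts from the $q$-expansions and uses no theory of modular forms beyond Poisson summation for a Gaussian.

If $f$ and $g$ are holomorphic functions without zeros on the upper half-plane $\h$, we write
\begin{equation*}
\eta(f,g)=\log|f|\,\darg g-\log|g|\,\darg f.
\end{equation*}
Fix an integer $N\geq1$. For $a,b\in\Z/N\Z$ and $q=e^{2\pi i\tau}$, put
\begin{equation*}
e_{a,b}(\tau)=\kappa(a,b)+\sum_{\substack{m,n\geq1\\ m\equiv a,\ n\equiv b\ (N)}}q^{mn}-\sum_{\substack{m,n\geq1\\ m\equiv-a,\ n\equiv-b\ (N)}}q^{mn},
\end{equation*}
where $\kappa(a,0)=\kappa(0,a)=\frac12-\{\frac aN\}$ for $a\neq0$, and $\kappa(a,b)=0$ in all other cases. Braces denote the fractional part. These are Eisenstein series of weight $1$ and level $N^2$, although we shall have no use for their modularity.

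\begin{thm}[{\cite[Thm 1]{brunault}}]\label{main thm}
For all nonzero $u=(a,b)$ and $v=(c,d)$ in $(\Z/N\Z)^2$, the Siegel units $g_u$ and $g_v$ satisfy
\begin{equation}\label{main formula}
\int_0^{i\infty}\eta(g_u,g_v)=\pi\Lambda^*(e_{a,d}e_{b,-c}+e_{a,-d}e_{b,c},0).
\end{equation}
\end{thm}

The definitions of $g_u$ and of the regularized $L$-value $\Lambda^*$ are recalled in \S\ref{sec siegel} and \S\ref{sec L}.

\begin{remark}
We evaluate the two terms of $\eta(g_u,g_v)$ separately, and each is an $L$-value (Proposition~\ref{pro half}). The proof also shows that the integrals converge absolutely and that the completed $L$-functions involved have no pole at $s=0$.
\end{remark}

\begin{remark}
The earlier proofs known to us rest on the method of M.~Rogers and W.~Zudilin \cite{rogers-zudilin}; see \cite{dns,brunault:higher,bz:book,bz:mev} for its later developments. One factor of the integrand is expanded at the cusp $0$, the other at $\infty$, and a change of variables is made in each term of a quadruple series. The constant terms of these expansions need separate treatment. In \cite{brunault} they produce correction terms involving logarithms and Clausen's function, which are evaluated and found to cancel. That argument uses the transformation law of Siegel units, the variation of their argument (obtained from Klein forms), the Atkin--Lehner transforms of the $e_{a,b}$, the $L$-values of these transforms at $s=1$ and $s=2$, and Hecke's functional equation. None of these is needed below, and there are no correction terms to evaluate.
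\end{remark}

Our proof goes as follows. Let $\theta$ and $\phi$ stand for an even and an odd theta series in one variable. On the imaginary axis, $\log|g_u|$ is an integral of a product $\theta\theta$, and $\darg g_v$ is an integral of a product $\phi\phi$ (Lemma~\ref{lem siegel}). An integral of a product $\theta\phi$ is an Eisenstein series of weight $1$ (Lemma~\ref{lem eis}). So $\int\log|g_u|\darg g_v$ is a triple integral of $(\theta\theta)(\phi\phi)$, and Theorem~\ref{main thm} follows on regrouping the integrand as $(\theta\phi)(\theta\phi)$ and applying Fubini's theorem.

The idea of pairing four summation indices in two ways is that of Rogers and Zudilin. The integral representations are also of a known kind. Formula \eqref{eq kronecker} is a version of Kronecker's second limit formula \cite[Chap.~VIII]{weil}. Eisenstein series are realized as integrals of theta series of signature $(1,1)$ by J.~Funke and J.~Millson \cite{funke-millson}, and R.~Branchereau \cite{branchereau} studies a theta lift which sends modular symbols to products of Eisenstein series of weight $1$. Our contribution is the use of such representations to compute the regulator. We prove all those that we need.

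\section{Theta series}\label{sec theta}

We write $\dm x=\dd x/x$ and $B(\alpha)=\{\alpha\}^2-\{\alpha\}+\frac16$.

\begin{definition}
For $\alpha,\beta\in\R$ and $x,X,Y>0$, we put
\begin{gather*}
\theta_\alpha(x)=\sum_{m\in\alpha+\Z}e^{-\pi m^2x^2},\qquad
\phi_\alpha(x)=\sum_{m\in\alpha+\Z}mx\,e^{-\pi m^2x^2}=-\frac1{2\pi x}\frac{\partial\theta_\alpha(x)}{\partial\alpha},\\
K_{\alpha,\beta}(X,Y)=\theta_\alpha(X)\theta_\beta(Y)-\frac1{XY}.
\end{gather*}
\end{definition}

Note that $\phi_\alpha=0$ for $\alpha\in\Z$. We take for granted three textbook formulas: Poisson summation for the Gaussian, the Fourier series of $B$, and the integral \cite[3.325]{gr}. They read
\begin{gather}
\label{eq poisson}\theta_\alpha(x)-\frac1x=\frac1x\sum_{k\in\Z\setminus\{0\}}e^{2\pi ik\alpha}e^{-\pi k^2/x^2},\\
\label{eq fourier}B(\alpha)=\frac1{2\pi^2}\sum_{k\in\Z\setminus\{0\}}\frac{e^{2\pi ik\alpha}}{k^2},\\
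\label{eq gauss}\int_0^\infty e^{-\pi(A^2x^2+k^2/x^2)}\frac{\dd x}{x^2}=\frac{e^{-2\pi|Ak|}}{2|k|}\qquad(A,k\in\R,\ k\neq0).
\end{gather}

\begin{lem}\label{lem bounds}
Let $j\geq0$. The following estimates hold for all $x,X,Y>0$.
\begin{enumerate}
\item[(i)] $\theta_\alpha(x)-1/x=O(x^j)$ and $\phi_\alpha(x)=O(x^j)$, uniformly in $\alpha\in\R$.
\item[(ii)] $\theta_\alpha(x)=O(1/x)$ and $\phi_\alpha(x)=O(x^{-j})$, locally uniformly in $\alpha\in\R\setminus\Z$.
\item[(iii)] If $(\alpha,\beta)\notin\Z^2$, then $K_{\alpha,\beta}(X,Y)=O(X^j/Y+Y^j/X)$.
\end{enumerate}
In particular $x^k\phi_\alpha(x)$ is integrable on $(0,\infty)$ for all real $k$ and $\alpha$.
\end{lem}

\begin{proof}
For $x\leq1$, formula \eqref{eq poisson} and its derivative in $\alpha$ show that $\theta_\alpha(x)-1/x$ and $\phi_\alpha(x)$ are $O(x^{-2}e^{-\pi/x^2})$. For $x\geq1$, the terms of the series defining $\theta_\alpha$ and $\phi_\alpha$ are bounded by $e^{-2m^2x^2}\leq e^{-\rho^2x^2}e^{-m^2}$, where $\rho$ is the distance from $\alpha$ to $\Z$, so both series are $O(e^{-\rho^2x^2})$. This gives (i) and (ii). For (iii), we may assume by symmetry that $\alpha\notin\Z$, and apply (i) and (ii) to
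\begin{equation*}
K_{\alpha,\beta}(X,Y)=\theta_\alpha(X)\Bigl(\theta_\beta(Y)-\frac1Y\Bigr)+\Bigl(\theta_\alpha(X)-\frac1X\Bigr)\frac1Y.\qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{lem integrals}
For real $\alpha$ and $A$, we have
\begin{align}
\label{eq B2}\int_0^\infty\Bigl(\theta_\alpha(x)-\frac1x\Bigr)\frac{\dd x}{x^2}&=\pi B(\alpha),\\
\label{eq B1}\int_0^\infty\phi_\alpha(x)\,\dm x&=\frac12-\{\alpha\}&&(\alpha\notin\Z),\\
\label{eq log}\int_0^\infty e^{-\pi A^2x^2}\Bigl(\theta_\alpha(x)-\frac1x\Bigr)\dm x&=-\log\bigl|1-e^{2\pi i\alpha}e^{-2\pi|A|}\bigr|&&(A\neq0\text{ or }\alpha\notin\Z).
\end{align}
\end{lem}

\begin{proof}
Insert \eqref{eq poisson} and integrate term by term. Since $\int_0^\infty e^{-\pi k^2/x^2}x^{-3}\dd x=1/(2\pi k^2)$, formula \eqref{eq B2} follows from \eqref{eq fourier}. Its derivative in $\alpha$ is \eqref{eq B1}; differentiation under the integral is allowed by Lemma~\ref{lem bounds}. If $A\neq0$, then \eqref{eq gauss} turns the left side of \eqref{eq log} into the absolutely convergent series $\sum_{k\neq0}e^{2\pi ik\alpha}e^{-2\pi|Ak|}/(2|k|)$, whose sum is the right side. If $\alpha\notin\Z$, then $\theta_\alpha(x)-1/x=O(\min(x,1/x))$, and we may let $A\to0$ by dominated convergence.
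\end{proof}

\section{Siegel units}\label{sec siegel}

Let $(a,b)$ be a nonzero element of $(\Z/N\Z)^2$, and put $\alpha=\{a/N\}$, $\beta=\{b/N\}$. With the convention $q^m=e^{2\pi im\tau}$, the corresponding Siegel unit is
\begin{equation}\label{def g}
g_{a,b}(\tau)=q^{B(\alpha)/2}\prod_{\substack{m\in\alpha+\Z\\ m\geq0}}\bigl(1-e^{2\pi i\beta}q^m\bigr)\prod_{\substack{m\in\alpha+\Z\\ m<0}}\bigl(1-e^{-2\pi i\beta}q^{-m}\bigr).
\end{equation}

\begin{lem}\label{lem siegel}
For $t>0$, we have
\begin{align}
\label{eq modulus}\log|g_{a,b}(it)|&=-\int_0^\infty K_{\alpha,\beta}(tx,x)\,\dm x,\\
\label{eq argument}t\frac{\dd}{\dd t}\arg g_{a,b}(it)&=2\pi\int_0^\infty\phi_\alpha(tx)\phi_\beta(x)\,\dm x.
\end{align}
\end{lem}

\begin{proof}
Let $\tau=\sigma+it$. The factor of index $m$ in \eqref{def g} has modulus $|1-e^{2\pi i(\beta+m\sigma)}e^{-2\pi|m|t}|$, whatever the sign of $m$, and $-\log|q^{B(\alpha)/2}|=\pi tB(\alpha)$. The index $m=0$ occurs only if $\alpha=0$, and then $\beta\notin\Z$. So \eqref{eq B2} and \eqref{eq log} give
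\begin{equation}\label{eq kronecker}
-\log|g_{a,b}(\tau)|=\int_0^\infty\biggl[\frac1x\Bigl(\theta_\alpha(tx)-\frac1{tx}\Bigr)+\sum_{m\in\alpha+\Z}e^{-\pi m^2t^2x^2}\Bigl(\theta_{\beta+m\sigma}(x)-\frac1x\Bigr)\biggr]\dm x.
\end{equation}
To justify the interchange of sum and integral, fix $t$ and use Lemma~\ref{lem bounds}(i) with $j=2$. Uniformly in $\sigma$, the term of index $m\neq0$ is $O(x^2e^{-\pi m^2t^2x^2})$, and its derivative in $\sigma$ is
\begin{equation*}
-2\pi mx\,e^{-\pi m^2t^2x^2}\phi_{\beta+m\sigma}(x)=O\bigl(|m|x^3e^{-\pi m^2t^2x^2}\bigr).
\end{equation*}
Both bounds have integral $O(m^{-2})$ against $\dm x$, and the remaining terms do not depend on $\sigma$. Thus \eqref{eq kronecker} holds, and may be differentiated in $\sigma$ under the integral.

At $\sigma=0$, the bracket in \eqref{eq kronecker} equals $K_{\alpha,\beta}(tx,x)$, which proves \eqref{eq modulus}. Its derivative in $\sigma$ at that point is $-\frac{2\pi}t\phi_\alpha(tx)\phi_\beta(x)$, so \eqref{eq argument} follows from the Cauchy--Riemann equation $\partial_t\arg g_{a,b}=\partial_\sigma\log|g_{a,b}|$.
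\end{proof}

\section{\texorpdfstring{$L$}{L}-functions}\label{sec L}

Let $f=\sum_{n\geq0}a_nq^n$ be a series whose coefficients grow at most polynomially. Its completed $L$-function at level $N^2$ is given, for $\Re(s)$ large, by
\begin{equation*}
\Lambda(f,s)=N^s(2\pi)^{-s}\Gamma(s)\sum_{n\geq1}\frac{a_n}{n^s}=N^s\int_0^\infty(f(iy)-a_0)\,y^s\,\dm y.
\end{equation*}
When this function continues meromorphically to a half-plane containing $0$, we put $\Lambda^*(f,0)=\lim_{s\to0}(\Lambda(f,s)+a_0/s)$, provided the limit exists. This value is linear in $f$.

\begin{lem}\label{lem L}
Suppose that $f(iy)-C/y^2=O(\min(y,1/y))$ on $(0,\infty)$ for some constant $C$. Then $a_0=0$, the function $\Lambda(f,s)$ continues meromorphically to $\Re(s)>-1$ with no pole at $0$, and
\begin{equation*}
\Lambda^*(f,0)=\int_0^\infty\Bigl(f(iy)-\frac C{y^2}\Bigr)\dm y.
\end{equation*}
\end{lem}

\begin{proof}
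Letting $y\to\infty$ gives $a_0=0$. For $\Re(s)$ large, we then have
\begin{equation*}
N^{-s}\Lambda(f,s)=\int_0^1\Bigl(f(iy)-\frac C{y^2}\Bigr)y^s\,\dm y+\frac C{s-2}+\int_1^\infty f(iy)\,y^s\,\dm y.
\end{equation*}
Both integrals are holomorphic for $\Re(s)>-1$. At $s=0$, the middle term is $-\int_1^\infty Cy^{-2}\,\dm y$.
\end{proof}

\section{Eisenstein series of weight 1}\label{sec eis}

For $a,b\in\Z/N\Z$, we put $E_{a,b}=e_{a,b}-e_{a,-b}$. Collecting the four series in this difference according to the signs of $m$ and $n$, we get
\begin{equation}\label{eq E}
E_{a,b}(\tau)=\kappa(a,b)-\kappa(a,-b)+\sum_{\substack{m,n\in\Z\setminus\{0\}\\ m\equiv a,\ n\equiv b\ (N)}}\sgn(n)\,q^{|mn|}.
\end{equation}
The constant term is $1-2\{b/N\}$ if $a=0$ and $b\neq0$, and is zero otherwise.

\begin{lem}\label{lem eis}
Let $a,b\in\Z/N\Z$, and put $\alpha=\{a/N\}$, $\beta=\{b/N\}$. For $y>0$, we have
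\begin{equation*}
E_{a,b}\Bigl(\frac{iy}{N^2}\Bigr)=2\int_0^\infty\theta_\alpha\Bigl(\frac yx\Bigr)\phi_\beta(x)\,\dm x.
\end{equation*}
\end{lem}

\begin{proof}
Replace $x$ by $1/x$ and expand both theta series. By \eqref{eq gauss}, a pair of nonzero indices $m\in\alpha+\Z$, $n\in\beta+\Z$ contributes
\begin{equation*}
2n\int_0^\infty e^{-\pi(m^2y^2x^2+n^2/x^2)}\frac{\dd x}{x^2}=\sgn(n)\,e^{-2\pi|mn|y}.
\end{equation*}
Each integrand has constant sign and these contributions are absolutely summable, so termwise integration is valid. Their sum is the series in \eqref{eq E} at $\tau=iy/N^2$. The index $n=0$ contributes nothing. The index $m=0$ occurs only if $a=0$, and contributes $2\int_0^\infty\phi_\beta(x)\,\dm x$. By \eqref{eq B1} and $\phi_0=0$, this is the constant term of $E_{a,b}$.
\end{proof}

\section{The computation}\label{sec computation}

\begin{pro}\label{pro half}
For all nonzero $u=(a,b)$ and $v=(c,d)$ in $(\Z/N\Z)^2$, we have
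\begin{equation}\label{eq half}
\int_0^{i\infty}\log|g_u|\,\darg g_v=-\frac\pi2\Lambda^*(E_{a,d}E_{b,c},0),
\end{equation}
and the integral converges absolutely.
\end{pro}

\begin{proof}
Let $\alpha,\beta,\gamma,\delta$ be the fractional parts of $a/N$, $b/N$, $c/N$, $d/N$, and consider
\begin{equation}\label{eq T1}
T=\iiint_{(0,\infty)^3}K_{\alpha,\beta}(tr,r)\,\phi_\gamma(tx)\phi_\delta(x)\,\dm r\,\dm x\,\dm t.
\end{equation}
Keep the variable $x$, and put $z=tx$ and $y=trx$. In logarithmic coordinates this substitution is linear with determinant $\pm1$, so that
\begin{equation}\label{eq T2}
T=\iiint_{(0,\infty)^3}\Bigl(\theta_\alpha\Bigl(\frac yx\Bigr)\theta_\beta\Bigl(\frac yz\Bigr)-\frac{xz}{y^2}\Bigr)\phi_\delta(x)\phi_\gamma(z)\,\dm x\,\dm z\,\dm y.
\end{equation}
By Lemma~\ref{lem bounds}(iii), for every $j\geq0$ the last integrand is
\begin{equation*}
O\Bigl(y^{j-1}\,\bigl(zx^{-j}+xz^{-j}\bigr)\,|\phi_\delta(x)\phi_\gamma(z)|\Bigr).
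\end{equation*}
Taking $j=2$ and $j=0$, we see that the integral of its absolute value over $x$ and $z$ is $O(\min(y,1/y))$. Hence $T$ converges absolutely, and Fubini's theorem applies to both \eqref{eq T1} and \eqref{eq T2}.

In \eqref{eq T1}, integrate first over $r$ and $x$. By Lemma~\ref{lem siegel}, the left side of \eqref{eq half} converges absolutely and equals $-2\pi T$.

In \eqref{eq T2}, integrate first over $x$ and $z$. By Lemma~\ref{lem eis}, the result is
\begin{equation*}
\frac14(E_{a,d}E_{b,c})\Bigl(\frac{iy}{N^2}\Bigr)-\frac C{y^2},\qquad C=\int_0^\infty\phi_\delta(x)\,\dd x\int_0^\infty\phi_\gamma(z)\,\dd z,
\end{equation*}
and we have just seen that this is $O(\min(y,1/y))$. After replacing $y$ by $N^2y$, Lemma~\ref{lem L} gives $T=\frac14\Lambda^*(E_{a,d}E_{b,c},0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Applying Proposition~\ref{pro half} to $(u,v)$ and to $(v,u)$, we get
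\begin{equation*}
\int_0^{i\infty}\eta(g_u,g_v)=\frac\pi2\Lambda^*(E_{d,a}E_{c,b}-E_{a,d}E_{b,c},0).
\end{equation*}
The symmetries $e_{a,b}=e_{b,a}=-e_{-a,-b}$ are clear from the definition, and they give
\begin{align*}
E_{d,a}E_{c,b}-E_{a,d}E_{b,c}&=(e_{a,d}+e_{a,-d})(e_{b,c}+e_{b,-c})-(e_{a,d}-e_{a,-d})(e_{b,c}-e_{b,-c})\\
&=2(e_{a,d}e_{b,-c}+e_{a,-d}e_{b,c}).\qedhere
\end{align*}
\end{proof}

\section{An application}

The modular units which arise in practice are products of powers of Siegel units multiplied by constants. Since $\eta(\lambda,g)=\log|\lambda|\,\darg g$ for $\lambda\in\C^\times$, their regulators involve the variation of $\arg g_{a,b}$ as well as \eqref{main formula}. This variation is determined in \cite[Lemma 5]{brunault} by means of Klein forms and a continuity argument. It can be read off from Lemma~\ref{lem siegel}.

\begin{pro}
Let $(a,b)\in(\Z/N\Z)^2$ be nonzero. The integral $\int_0^{i\infty}\darg g_{a,b}$ vanishes if $a=0$ or $b=0$, and equals $2\pi(\frac12-\{\frac aN\})(\frac12-\{\frac bN\})$ otherwise.
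\end{pro}

\begin{proof}
Integrate \eqref{eq argument} against $\dm t$ and put $z=tx$. This gives
\begin{equation*}
\int_0^{i\infty}\darg g_{a,b}=2\pi\int_0^\infty\phi_\alpha(z)\,\dm z\int_0^\infty\phi_\beta(x)\,\dm x,
\end{equation*}
and we conclude by \eqref{eq B1} and $\phi_0=0$.
\end{proof}

\end{document}
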